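\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{Primes in short intervals and the Erd\H{o}s discrepancy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard upper bound in the Erd\H{o}s discrepancy problem comes from a modified
character modulo $3$, whose discrepancy up to $N$ is $\log_9N+\mathcal{O}(1)$. We
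prove, unconditionally, that this is not asymptotically optimal: for each $N$, there
is a completely multiplicative function with values $\pm1$ whose discrepancy up to
$N$ is at most $(21/40+o(1))\log_9N$.

Consequently, for all large $C$, there are sequences of discrepancy at most $C$ and
length $65^C$, whereas the modified character gives length of order $9^C$. We do not
decide Erd\H{o}s's conjecture that the least possible discrepancy has order $\log N$.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{discrepancy} up to $N$ of a function $f:\N\to\{-1,1\}$ is
\[
D_f(N):=\max_{dk\leq N}\Big|\sum_{i\leq k}f(id)\Big|.
\]
We write $D(N)$ for the minimum of $D_f(N)$ over all such $f$. Erd\H{o}s
\cite{Erd57} asked whether $D(N)$ tends to infinity, and Tao \cite{Tao16} proved that
it does. Erd\H{o}s also predicted the rate of growth; see \cite{Erd64}:

\begin{conj}[Erd\H{o}s's Conjecture]
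\label{conj_Erdos}
We have $D(N)\gg\log N$.
\end{conj}

The lower bounds known to us are only powers of $\log\log N$; see \cite{McN21}, for
example. This paper is about upper bounds. If $f$ is completely multiplicative, then
$D_f(N)=\max_{x\leq N}|\sum_{n\leq x}f(n)|$, so it is natural to start from a
Dirichlet character and to assign a sign at each prime where it vanishes. Let $\chi$
be the non-principal character modulo $3$. Borwein, Choi, and Coons \cite{BCC10}
assigned the value $1$ at the prime $3$ and obtained partial sums of logarithmic size.
As was noted in the Polymath5 project \cite{Pol10}, the value $-1$ does twice as well.
Thus, let $g$ be the completely multiplicative function with
\[
g(p):=\begin{cases}-1&\text{if }p=3,\\ \chi(p)&\text{if }p\neq3.\end{cases}
\]

\begin{thm}[\cite{BCC10,Pol10}]
\label{old_thm}
We have $D(N)\leq D_g(N)=\log_9N+\mathcal{O}(1)$.
\end{thm}

This is the best earlier asymptotic upper bound of which we are aware. Computer
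searches beat $g$ by a wide margin for small $N$ (see Section \ref{Lengths}), which
raises the question of whether $D(N)\sim\log_9N$. We show that the answer is no:

\begin{thm}
\label{main_thm}
Let $\eta>0$. For every sufficiently large $N$, there is a completely multiplicative
function $f:\N\to\{-1,1\}$ such that
\[
\Big|\sum_{n\leq x}f(n)\Big|\leq\Big(\frac{21}{40}+\eta\Big)\log_9N
\]
for all $x\leq N$. In particular, $D(N)\leq(21/40+o(1))\log_9N$.
\end{thm}

\begin{rem}
Theorem \ref{main_thm} falls short of deciding Conjecture \ref{conj_Erdos}: it lowers
the constant in front of $\log N$ from $0.455\ldots$ to $0.238\ldots$, but it does not
change the order of magnitude. Also, as the definition of $D(N)$ permits, the function
$f$ depends on $N$.
\end{rem}

\begin{rem}
The sum of $g$ up to $x$ receives one contribution from each ternary digit of $x$. We
cancel the contributions of the leading digits, up to a bounded error, by reversing
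the sign of $g$ on a sparse set of large primes. Steering a multiplicative function
through its values at primes is not a new idea: it was tried experimentally in
\cite{Pol10}, and it underlies the constructions of Helson zeta functions in
\cite{Sei20,BR22}.

The difficulty is that a change at $p$ is also a change at $2p,3p,\ldots$, and that
each of these needs a correction in turn. If they are corrected one at a time, then
the number of corrections can grow like the number of ordered factorizations, which is
far too large. We use M\"obius inversion to make the corrections in a bounded number
of rounds, and we choose the primes at random, so that only boundedly many corrections
are incomplete at any given $x$.
\end{rem}

\subsection{Long sequences of small discrepancy}
\label{Lengths}

Let $L(C)$ be the largest $N$ for which $D(N)\leq C$. We have $L(1)=11$, while Konev
and Lisitsa \cite{KL15} showed that $L(2)=1160$ and found a completely multiplicative
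sequence of discrepancy $3$ and length $127645$. Theorem \ref{old_thm} gives
$L(C)\gg9^C$. Theorem \ref{main_thm} improves on this by an exponential factor:

\begin{cor}
\label{cor_length}
For every sufficiently large integer $C$, there is a completely multiplicative
function $f:\N\to\{-1,1\}$ with $D_f(65^C)\leq C$. In particular, $L(C)\geq65^C$.
\end{cor}
\begin{proof}
We have $\frac{21}{40}\log_965=0.997\ldots<1$, so it suffices to apply Theorem
\ref{main_thm} with $N=65^C$ and $\eta$ small.
\end{proof}

\subsection{Outline}
Section \ref{Primes} states the result on primes in short intervals which is our only
deep input. In Section \ref{Reduction}, we reduce Theorem \ref{main_thm} to the
problem of cancelling a sparse family of signed points. We solve that problem in
Section \ref{Proof}. Appendices \ref{Ordering} and \ref{Deviations} contain two
elementary lemmas, one on the M\"obius function and one on large deviations.

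\section{Primes in short intervals with $\chi(p)$ prescribed}
\label{Primes}

Reversing the sign of $g(p)$ moves the partial sums down if $\chi(p)=1$ and up if
$\chi(p)=-1$, so we need primes of both kinds.

\begin{defn}
A number $\theta\in[1/2,1)$ is \textbf{admissible} if
\[
\#\{p\in(x-x^\theta,x]:p\equiv a\ (\mathrm{mod}\ 3)\}\gg\frac{x^\theta}{\log x}
\]
for $a\in\{1,2\}$ and all sufficiently large $x$.
\end{defn}

\begin{thm}[Baker--Harman--Pintz; Harman]
\label{BHP}
The number $21/40$ is admissible.
\end{thm}
\begin{proof}
This is the theorem of \cite{BHP01} in its form for arithmetic progressions; see
\cite[Theorem 10.8]{Har07}.
\end{proof}

From now on, we fix an admissible $\theta$ and a number $\epsilon>0$ such that
$J:=1/\epsilon$ is an integer and $\theta+5\epsilon<1$. Implied constants may depend
on $\theta$ and $\epsilon$, and $N$ is a sufficiently large integer.

\begin{lem}
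\label{Many-Primes}
Let $I=(y,y']\subset[N^{1/2},2N]$ have length $|I|\geq N^{\theta+\epsilon}$, and let
$\sigma\in\{-1,1\}$. Then $I$ contains $\gg|I|/\log N$ primes $p$ with $g(p)=\sigma$.
\end{lem}
\begin{proof}
Starting from $y'$, place consecutive intervals of the form $(x-x^\theta,x]$ inside
$I$ for as long as they fit. They cover all of $I$ except for a part of length at most
$(2N)^\theta\leq|I|/2$. Now apply the admissibility of $\theta$ to each of them.
\end{proof}

\section{Going from partial sums to signed points}
\label{Reduction}

Let $H=3^h$ be the power of $3$ with
$N^{\theta+5\epsilon}\leq H<3N^{\theta+5\epsilon}$. Set $S(x):=\sum_{n\leq x}g(n)$ and
$s(x):=\sum_{n\leq x}\chi(n)$. Sorting $n$ according to the power of $3$ which divides
it, we get
\begin{equation}
\label{digits}
S(x)=S_0(x)+(-1)^hS(x/H),\qquad\text{where}\quad
S_0(x):=\sum_{0\leq a<h}(-1)^as(x/3^a).
\end{equation}
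Since $s$ takes only the values $0$ and $1$,
\begin{equation}
\label{low}
|S_0(x)|\leq\frac{h+1}{2}\leq(\theta+5\epsilon)\log_9N+1.
\end{equation}
It is the second term in \eqref{digits} that we want to cancel.

\begin{defn}
A \textbf{configuration} is a finite family $Z$ of integers $z\in[H,N]$, each carrying
a sign $\sigma(z)\in\{-1,1\}$. Repetitions are allowed, and repeated points are
treated as distinct members of the family. We write
\[
Z(x):=\sum_{z\in Z,\ z\leq x}\sigma(z).
\]
\end{defn}

The function $\lfloor(-1)^hS(x/H)/2\rfloor$ vanishes for $x<H$, changes only at
multiples of $H$, and changes by at most $1$ at each of them. Hence, there is a
configuration $Z_0$, consisting of distinct multiples of $H$, such that
\begin{equation}
\label{Z0}
S(x)=S_0(x)+2Z_0(x)+\mathcal{O}(1)\qquad(x\leq N).
\end{equation}
For a finite set of primes $\cP$, put
\[
F_{\cP}(x):=\sum_{p\in\cP}\sum_{m\leq x/p}g(mp).
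\]

\begin{lem}
\label{Flip}
Let $\cP$ be a finite set of primes greater than $H$, and let $f$ be the completely
multiplicative function with $f(p)=-g(p)$ for $p\in\cP$ and $f(p)=g(p)$ otherwise.
Then, for $x\leq N$,
\[
\sum_{n\leq x}f(n)=S_0(x)+2\big(Z_0(x)-F_{\cP}(x)\big)+\mathcal{O}(1).
\]
\end{lem}
\begin{proof}
As $H>N^{1/2}$, an integer $n\leq N$ has at most one prime factor in $\cP$, counted
with multiplicity. We have $f(n)=-g(n)$ if it has one and $f(n)=g(n)$ otherwise. Thus
$\sum_{n\leq x}f(n)=S(x)-2F_{\cP}(x)$, and we conclude by \eqref{Z0}.
\end{proof}

It therefore remains to prove the following:

\begin{prop}
\label{main_prop}
There is a set of primes $\cP\subset(H,2N]$ such that
$F_{\cP}(x)=Z_0(x)+\mathcal{O}(1)$, uniformly for integers $1\leq x\leq N$.
\end{prop}

\section{Proof of Theorem \ref{main_thm}}
\label{Proof}

We construct $\cP$ in $J$ rounds. In round $j$, we cancel all points up to
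$N^{(j+1)\epsilon}$, at the price of creating new points beyond that bound. Set
\[
\delta:=\epsilon^2/2,\qquad X_j:=N^{j\epsilon},\qquad
W_j:=N^{\theta+3\epsilon-2j\delta},\qquad V_j:=N^{-\delta}W_j.
\]
For $0\leq j<J$, these parameters satisfy
\begin{equation}
\label{parameters}
\frac{2N}{H}\leq N^{\theta+2\epsilon}\leq W_{j+1}=N^{-\delta}V_j,
\qquad W_j\leq N^{-2\epsilon}H.
\end{equation}

Let $\tau_3$ be the ternary divisor function and put
$\mathcal{L}:=(\log N)\max_{n\leq2N}\tau_3(n)$, so that $\mathcal{L}=N^{o(1)}$ by the
divisor bound. We write $A\lessapprox B$ if $A\leq\mathcal{L}^{\mathcal{O}(1)}B$. The
implied constants may increase from one round to the next, which is harmless because
the number of rounds is fixed. Throughout this section, $x$ is an integer in $[1,N]$.

We need to keep the points, and their small multiples, from clustering. To measure
this, define
\[
K_j(Z;x,Y):=\#\Big\{(z,n)\in Z\times\N:\ n\leq Y,\
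\Big|\frac xn-z\Big|\leq3W_j\Big\}.
\]
Since $3W_j\leq z/2$, we have
\begin{equation}
\label{size}
\Big|\frac xn-z\Big|\leq3W_j\quad\Longrightarrow\quad
\frac{x}{2z}\leq n\leq\frac{2x}{z}\leq\frac{2N}{H}.
\end{equation}
In particular, $K_j(Z;x,Y)$ is constant for $Y\geq N$.

\begin{defn}
A configuration $Z$ is \textbf{$j$-regular} if all of its points exceed $X_j$ and if,
uniformly in $x$ and in integers $Y\geq1$,
\begin{align}
\sum_{z\in Z}\frac1z&\lessapprox\frac1H,\label{R1}\\
K_j(Z;x,Y)&\lessapprox1+YN^{-\epsilon},\label{R2}\\
K_j(Z;x,1)&\ll1.\label{R3}
\end{align}
\end{defn}

\begin{lem}
\label{Start}
The configuration $Z_0$ is $0$-regular.
\end{lem}
\begin{proof}
Its points are distinct multiples of $H$, and $6W_0<H$. This gives \eqref{R1} and
\eqref{R3}. If $(z,n)$ is counted by $K_0(Z_0;x,Y)$, then $nz\leq2N$ is a multiple of
$H$ lying within $3YW_0$ of $x$. There are at most $1+6YW_0/H$ such multiples, and
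each arises from at most $\mathcal{L}$ pairs. This gives \eqref{R2}.
\end{proof}

\begin{lem}[One round of corrections]
\label{Round}
Let $0\leq j<J$, let $Z$ be a $j$-regular configuration, and let $\cQ$ be a set of
primes with $|\cQ|\lessapprox N/H$. Then there exist a $(j+1)$-regular configuration
$Z'$ and a set of primes $\cP\subset(H,2N]$, disjoint from $\cQ$, such that
$|\cP|\lessapprox N/H$ and
\begin{equation}
\label{round_eq}
Z(x)-F_{\cP}(x)=Z'(x)+\mathcal{O}(1),
\end{equation}
uniformly in $x$.
\end{lem}

The proof of Lemma \ref{Round} occupies the next four subsections.

\subsection{The random construction.}
\label{Construction}

Let $Z^*$ consist of the points $z\in Z$ with $z\leq X_{j+1}$. For $z\in Z^*$, put
\[
E_z:=\lfloor X_{j+1}/z\rfloor,\qquad\text{so that}\quad1\leq E_z\leq N^\epsilon.
\]
List the squarefree integers $e\leq E_z$ in the order $\prec$ of Appendix
\ref{Ordering}, and let $r_z(e)\in\{1,\dots,E_z\}$ be the position of $e$ in this
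list.

First, choose independent \textit{shifts} $t_z$, one for each $z\in Z^*$, uniformly
from the real interval $[0,W_j]$. They determine the intervals
\[
U_{z,e}:=\Big(z+t_z+(r_z(e)-1)\frac{V_j}{E_z},\ z+t_z+r_z(e)\frac{V_j}{E_z}\Big]
\subset(z,z+2W_j].
\]
Next, run through the pairs $(z,e)$ in a fixed order. For each pair, choose a prime
$p_{z,e}$ uniformly from among those which are not in $\cQ$, have not already been
chosen, and satisfy
\begin{equation}
\label{choice}
p_{z,e}/e\in U_{z,e},\qquad g(p_{z,e})=\sigma(z)\mu(e)g(e).
\end{equation}
Let $\cP$ be the set of chosen primes.

We check that these choices are possible. By \eqref{R1}, the number of pairs is at most
$\sum_zE_z\leq N\sum_z1/z\lessapprox N/H$, so at most $N^{1/2}$ primes are ever
excluded. The dilated interval $eU_{z,e}$ lies in $(H,2N]$ and has length
$eV_j/E_z\geq N^{\theta+\epsilon}$. By Lemma \ref{Many-Primes}, the exclusions remove
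at most half of the primes satisfying \eqref{choice}. Moreover, for every integer $b$,
\begin{equation}
\label{atom}
\Prob\big(p_{z,e}=b\ \big|\ \text{the shifts and all earlier primes}\big)
\ll\frac{E_z\log N}{eV_j}.
\end{equation}

Finally, let $Z^{\mathrm{new}}$ be the family of integers $mp_{z,e}\leq N$ with
$me>E_z$, where $mp_{z,e}$ carries the sign $-g(mp_{z,e})$, and set
\[
Z':=(Z\setminus Z^*)\sqcup Z^{\mathrm{new}}.
\]
Each new point satisfies $mp_{z,e}>mez\geq(E_z+1)z>X_{j+1}$. Furthermore,
\[
\sum_{y\in Z^{\mathrm{new}}}\frac1y\leq\sum_{z\in Z^*}\sum_{m,e\leq N}\frac1{mez}
\lessapprox\frac1H.
\]
Thus, for every outcome, all points of $Z'$ exceed $X_{j+1}$ and $Z'$ satisfies
\eqref{R1}. Since $W_{j+1}\leq W_j$, we also have
$K_{j+1}(Z\setminus Z^*;x,Y)\leq K_j(Z;x,Y)$. It remains to show that, with positive
probability, \eqref{round_eq} holds and
\begin{equation}
\label{goal}
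K_{j+1}(Z^{\mathrm{new}};x,Y)\lessapprox1+YN^{-\epsilon},\qquad
K_{j+1}(Z^{\mathrm{new}};x,1)\ll1,
\end{equation}
for all integers $x,Y\in[1,N]$.

\subsection{Bounding the error from incomplete corrections.}
\label{Error-1}

By \eqref{choice}, we have $g(mp_{z,e})=\sigma(z)\mu(e)g(me)$. The terms of
$F_{\cP}(x)$ with $me>E_z$ sum to $-Z^{\mathrm{new}}(x)$. Grouping the other terms
according to $n=me$, we obtain
\begin{equation}
\label{remainder}
Z(x)-F_{\cP}(x)-Z'(x)=\sum_{z\in Z^*}\sigma(z)
\Big(\one_{z\leq x<p_{z,1}}-\sum_{2\leq n\leq E_z}g(n)R_{z,n}(x)\Big),
\end{equation}
where
\[
R_{z,n}(x):=\sum_{\substack{e\mid n,\ e\text{ squarefree}\\ p_{z,e}/e\leq x/n}}\mu(e).
\]
The indicator in \eqref{remainder} vanishes unless $|x-z|\leq2W_j$, so its total
contribution is $\mathcal{O}(1)$ by \eqref{R3}.

The numbers $p_{z,e}/e$ increase as $e$ increases in the order $\prec$. Hence
$R_{z,n}(x)$ is a sum over an initial segment of the squarefree divisors of $n$. By
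Lemma \ref{Mobius}, it is at most $1$ in absolute value, and it vanishes if the
segment is empty or complete. In particular, it vanishes unless
\begin{equation}
\label{active}
z+t_z<x/n\leq z+t_z+V_j.
\end{equation}

Fix $x$. Condition \eqref{active} forces $|x/n-z|\leq3W_j$. For a given $z$, at most
one $n\leq N^\epsilon$ satisfies this inequality, because $6N^\epsilon W_j<H\leq z$.
Let $\xi_z$ be the indicator of the event that \eqref{active} holds for some
$2\leq n\leq E_z$. Then \eqref{remainder} is $\mathcal{O}(1+\sum_z\xi_z)$, the $\xi_z$
are independent, and \eqref{R2} gives
\[
\sum_{z\in Z^*}\E\xi_z\leq\frac{V_j}{W_j}K_j(Z;x,N^\epsilon)\lessapprox N^{-\delta}.
\]
By Lemma \ref{Tail}(2), we have $\sum_z\xi_z\leq8/\delta$ outside an event of
probability $\mathcal{O}(N^{-4})$. Taking the union over $x$, we see that, with
probability $1-\mathcal{O}(N^{-3})$, the shifts are such that \eqref{round_eq} holds
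for all $x$ and for every subsequent choice of the primes.

\subsection{Choosing the shifts.}
\label{Error-2}

Fix integers $x,Y\in[1,N]$. For $z\in Z^*$, let $\cT_z$ be the set of triples
$(n,m,e)$ of positive integers such that $e$ is squarefree and
\[
n\leq Y,\qquad e\leq E_z<me,\qquad\Big|\frac{x}{nme}-z\Big|\leq3W_j.
\]
For such a triple, let $\Omega_z(n,m,e)$ be the event that $x/(nme)$ lies within
$V_j/E_z$ of $U_{z,e}$. This event depends only on $t_z$, which it confines to an
interval of length $3V_j/E_z$. Its probability is therefore at most $3/E_z$. Define
\[
A_z(x,Y):=\sum_{(n,m,e)\in\cT_z}\frac{E_z}{me}\one_{\Omega_z(n,m,e)}.
\]
In Section \ref{Error-3}, this quantity will control the expected contribution to
\eqref{goal} of the primes attached to $z$. We claim that
\begin{equation}
\label{shifts}
\sum_{z\in Z^*}A_z(x,Y)\lessapprox1+YN^{-\epsilon},
\end{equation}
outside an event of probability $\mathcal{O}(N^{-4})$. The summands are independent,
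so by Lemma \ref{Tail}(1) it suffices to prove the same bound for each summand and for
the expectation of the sum.

To bound a single summand, let $(n,m,e)\in\cT_z$ and put $u:=nme$. By \eqref{size}, we
have $|x-uz|\leq3uW_j\leq6xW_j/z$. So $u$ takes at most $1+12xW_j/z^2$ values, each of
which arises from at most $\mathcal{L}$ triples. Again by \eqref{size}, we have
$me=u/n\geq x/(2zY)$, and so
\[
\frac{E_z}{me}\leq\min\Big\{1,\frac{2E_zzY}{x}\Big\}.
\]
Using \eqref{parameters} and $E_z\leq N^\epsilon$, we deduce that, for every value of
$t_z$,
\[
A_z(x,Y)\leq\mathcal{L}\Big(1+\frac{24E_zYW_j}{z}\Big)\lessapprox1+YN^{-\epsilon}.
\]

To bound the expectation, split the triples into ranges $Q\leq me<2Q$, where $Q\leq N$
is a power of $2$. A triple in such a range gives a pair $(z,nme)$ counted by
$K_j(Z;x,2QY)$, and each pair arises at most $\mathcal{L}$ times. Hence, by \eqref{R2},
\[
\sum_{z\in Z^*}\E A_z(x,Y)\leq\sum_{z\in Z^*}\sum_{(n,m,e)\in\cT_z}\frac{3}{me}
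\lessapprox\sum_Q\frac{1+2QYN^{-\epsilon}}{Q}\lessapprox1+YN^{-\epsilon}.
\]
This proves the claim.

There are $N^2$ pairs $(x,Y)$. We may therefore fix the shifts so that \eqref{shifts}
holds for all of these pairs and so that the conclusion of Section \ref{Error-1} also
holds.

\subsection{Choosing the primes.}
\label{Error-3}

From now on, only the primes are random. Fix $x$ and $Y$ as before, and let
$\xi_{z,e}$ be the number of pairs $(n,m)$ with $n\leq Y$, $me>E_z$, and
\begin{equation}
\label{hit}
|x/n-mp_{z,e}|\leq3W_{j+1}.
\end{equation}
Then $K_{j+1}(Z^{\mathrm{new}};x,Y)\leq\sum_{z,e}\xi_{z,e}$.

We first bound the individual terms. Condition \eqref{hit} places $nmp_{z,e}$ within
$3YW_{j+1}$ of $x$, and it implies that $nm\leq2N$. As $p_{z,e}>H$, it follows that
\begin{equation}
\label{individual}
\xi_{z,e}\leq\mathcal{L}\Big(1+\frac{6YW_{j+1}}{H}\Big)\lessapprox1+YN^{-\epsilon}.
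\end{equation}
When $Y=1$, we have the stronger bound $\xi_{z,e}\leq1$, because $6W_{j+1}<H$.

We now bound the expectations. Dividing \eqref{hit} by $me$ gives
\[
\Big|\frac{x}{nme}-\frac{p_{z,e}}{e}\Big|\leq\frac{3W_{j+1}}{me}\leq\frac{V_j}{E_z}.
\]
So \eqref{hit} can hold only if $(n,m,e)\in\cT_z$ and $\Omega_z(n,m,e)$ occurs. In that
case, $m\leq2N/H\leq W_{j+1}$ by \eqref{size} and \eqref{parameters}, and \eqref{hit}
restricts $p_{z,e}$ to a set of at most $1+6W_{j+1}/m\leq7W_{j+1}/m$ integers. By
\eqref{atom}, the probability of \eqref{hit}, conditional on all earlier primes, is
\[
\ll\frac{W_{j+1}}{m}\cdot\frac{E_z\log N}{eV_j}=N^{-\delta}(\log N)\frac{E_z}{me}.
\]
Thus, the conditional expectations of the $\xi_{z,e}$ are bounded by non-random
numbers whose sum is
\begin{equation}
\label{total}
\ll N^{-\delta}(\log N)\sum_{z\in Z^*}A_z(x,Y)
\lessapprox N^{-\delta}(1+YN^{-\epsilon}),
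\end{equation}
by \eqref{shifts}.

Lemma \ref{Tail}(1), together with \eqref{individual} and \eqref{total}, gives the
first bound in \eqref{goal} outside an event of probability $\mathcal{O}(N^{-4})$. When
$Y=1$, the sum in \eqref{total} is at most $N^{-\delta/2}$, so Lemma \ref{Tail}(2)
gives the second bound outside an event of the same size. Taking the union over $x$ and
$Y$, we find a choice of primes for which \eqref{goal} holds throughout. This completes
the proof of Lemma \ref{Round}. \qed

\subsection{Putting the rounds together.}

Start from $Z_0$, which is $0$-regular by Lemma \ref{Start}. For $j=0,\dots,J-1$,
apply Lemma \ref{Round} to $Z_j$, with $\cQ$ the set of primes chosen in earlier
rounds. We obtain pairwise disjoint sets $\cP_0,\dots,\cP_{J-1}$ and configurations
$Z_1,\dots,Z_J$ such that $Z_j$ is $j$-regular and
\[
Z_j(x)-F_{\cP_j}(x)=Z_{j+1}(x)+\mathcal{O}(1).
\]
Every point of $Z_J$ exceeds $X_J=N$, so $Z_J$ is empty. Summing over $j$ proves
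Proposition \ref{main_prop}, with $\cP:=\bigcup_j\cP_j$.

Let $f$ be the function attached to $\cP$ in Lemma \ref{Flip}. That lemma and
\eqref{low} give
\[
\Big|\sum_{n\leq x}f(n)\Big|\leq|S_0(x)|+\mathcal{O}(1)
\leq(\theta+5\epsilon)\log_9N+\mathcal{O}(1)
\]
for all $x\leq N$. By Theorem \ref{BHP}, we may take $\theta=21/40$. Choosing
$\epsilon<\eta/6$ proves Theorem \ref{main_thm}. \qed

\begin{rem}
The proof applies to every admissible $\theta$. Under the Riemann Hypothesis for
$\zeta(s)$ and $L(s,\chi)$, every $\theta\in(1/2,1)$ is admissible, and the base $65$
in Corollary \ref{cor_length} can be replaced by any number less than $81$.
\end{rem}

\appendix

\section{Ordering the squarefree integers}
\label{Ordering}

If the divisors of $n$ are listed by size, then the partial sums of $\mu$ can be large.
We use instead the classical binary order, in which the signs follow the Thue--Morse
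sequence. Let $\ell_1<\ell_2<\cdots$ be the primes. For squarefree $e$, put
$w(e):=\sum_{\ell_i\mid e}2^i$, and write $e\prec e'$ if $w(e)<w(e')$. This is a total
order on the squarefree integers.

\begin{lem}
\label{Mobius}
Let $n\geq2$, and list the squarefree divisors of $n$ in the order $\prec$. The sum of
$\mu$ over any initial segment of this list lies in $\{-1,0,1\}$, and the sum over the
whole list is $0$.
\end{lem}
\begin{proof}
Let $\ell=\ell_i$ be the least prime factor of $n$. The squarefree divisors of $n$ fall
into pairs $\{e,\ell e\}$ with $\ell\nmid e$. For each such pair, $w(e)$ is a multiple
of $2^{i+1}$ and $w(\ell e)=w(e)+2^i$. The two members of a pair are therefore adjacent
in the list, and $\mu(e)+\mu(\ell e)=0$.
\end{proof}

\section{Large deviations}
\label{Deviations}

We use the following standard form of Chernoff's inequality. It is stated with
conditional expectations because the primes in Section \ref{Construction} are chosen
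without repetition.

\begin{lem}
\label{Tail}
Let $\xi_1,\dots,\xi_k$ be random variables with values in $[0,B]$. Suppose that
$\E(\xi_i\mid\xi_1,\dots,\xi_{i-1})\leq m_i$ for some non-random numbers $m_i$, and
put $M:=\sum_im_i$.
\begin{enumerate}
\item If $M\leq B$, then $\Prob\big(\sum_i\xi_i\geq4B\log N\big)\ll N^{-4}$.
\item If $B=1$ and $M\leq N^{-\delta/2}$, then
$\Prob\big(\sum_i\xi_i\geq8/\delta\big)\ll N^{-4}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda>1$. By convexity, $\lambda^{\xi_i/B}\leq1+\lambda\xi_i/B$. Taking
conditional expectations one variable at a time, we get
$\E\lambda^{\sum_i\xi_i/B}\leq\exp(\lambda M/B)$. Markov's inequality then gives
\[
\Prob\Big(\sum_i\xi_i\geq uB\Big)\leq\lambda^{-u}\exp(\lambda M/B)
\]
for every $u>0$. For (1), take $\lambda=\exp(1)$ and $u=4\log N$. For (2), take
$\lambda=N^{\delta/2}$ and $u=8/\delta$.
\end{proof}

\end{document}
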